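# Adic spaces are skeleta: a proof by partitions of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson's theorem on the universal skeleton reconstructs a quasi-compact, quasi-separated adic space as the spectrum of its semiring of finite type fractional ideals. I give a short proof, carried out on the adic space itself. It rests on one patching formula, and needs no ind-adjoints, blow-up formula or colimit of semirings over formal models. The theorem is proved in its pro-discrete form, in which topological semirings are completed. An example shows that without completion the assertion about structure sheaves is false, already for the bidisc.

**Contents.** 1 Introduction · 2 Preliminaries and conventions · 3 Semirings · 4 Localisation · 5 Skeleta · 6 Examples & applications

## 1 Introduction

Much of the geometry of a non-Archimedean analytic space $X$ involves only the absolute values of its functions. Familiar instances are:

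- rational subdomains [Hub96];
- centres of admissible blow-ups [FK18];
- piecewise linear functions [GM19].

All three can be expressed through one sheaf,
$$|\mathcal O_X|=\mathbb B^c(\mathcal O_X;\mathcal O_X^+),$$
whose sections are the locally finitely generated $\mathcal O_X^+$-submodules of $\mathcal O_X$. The sum and product of submodules, written $\vee$ and $+$, make it a sheaf of idempotent semirings.

Macpherson [Mac20] attached a *spectrum* to such semirings, and gave the name *skeleta* to spaces glued from spectra. His main result is that $X$ is a skeleton [Mac20, thm. 7.21 and the theorem of §1]. This paper gives an elementary proof.

**Theorem (5.2).** *Let $X$ be a quasi-compact, quasi-separated (qcqs) adic space. Then $X$ is naturally homeomorphic to $\operatorname{Spec}\Gamma(X;|\mathcal O_X|)$, and the structure sheaf of the spectrum is the pro-discrete completion of $|\mathcal O_X|$. With this sheaf, every adic space is a skeleton.*

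Adic spaces are meant in Macpherson's sense, which includes schemes, formal schemes and rigid spaces. No Noetherian hypothesis or ground field is needed.

### Gist

For a section $S\le0$, that is, a finite type ideal of $\mathcal O_X^+$, let $D(S)$ be the locus where it is the unit ideal $0$. The geometric input is a Nullstellensatz, proved by choosing one prime ideal in a stalk. It says that if $b$ contains an ideal of definition, then
$$a\le b\ \text{ on }D(S)\quad\Longleftrightarrow\quad a+nS\le b\ \text{ for }n\gg0 .$$
So adding $nS$ acts like multiplying by a cut-off function. As $\vee$ is idempotent, overlapping cut-offs need no normalisation, and local data $a_i$ on the sets $D(S_i)$ are patched by
$$\bigvee_i\,(a_i+nS_i). \tag{$*$}$$
I use this formula twice. On $X$ it extends sections, which shows that restrictions are localisations. In an abstract semiring it shows that open covers give coverings of the spectrum.

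### The need for completion

The theorem appears in [Mac20] in two forms. The main text does not complete its semirings. At the end of §4.1, the result is also asserted for pro-discrete semirings, in the presence of an ideal of definition. I prove the second form.

The first form is false in general: proposition 6.3 refutes it for the formal plane and the rigid bidisc. The step that fails is the Zariski-open formula [Mac20, 6.18], since an ideal that is not open need not extend from an open subset of a formal scheme. The same phenomenon prompted the correction [AJL03].

Completion does not change the sections that contain an ideal of definition. I also show that $X$ is the prime spectrum of the uncompleted semiring of ideals (6.1), and that the uncompleted theorem holds when the models of $X$ are schemes (6.2).

### Context

The only earlier argument I know for adic spaces is Macpherson's. From it I keep the definitions, the plan of matching open sets with localisations, and the statement of the cellular cover formula. That argument goes through:

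- lattice completions, ind-adjoints and invariant ideals [Mac20, §3.5, 5.12, 6.17];
- the Zariski-open formula and a Rees algebra computation on formal models [Mac20, 6.18, 6.22];
- a colimit of semirings over all models, and the extension of models from open subsets [Mac20, 7.23 and the proof of 7.21].

None of these is used here, nor is any other result of [Mac20].

Spectra of discrete idempotent semirings are studied in [Tak10] and [JRT22], and the case of affine schemes is treated in [BG23] and [GKMX26, thm. 5.12]. A different spectrum for topological semirings, built from congruences, appears in [FM22].

The technique has classical sources. Formula $(*)$ is the idempotent version of the usual proof that $\mathcal O_{\operatorname{Spec}R}$ is a sheaf. Lemmas 4.3 and 4.4 adapt the extension arguments of [EGA, §§9.3–9.4], including the induction on charts. An extension theorem for piecewise linear metrics on strictly analytic spaces is [GM19, prop. 2.7].

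### 1.1 How to read this paper

Sections 2 and 3 set up the definitions. The proof consists of the four short statements 4.2–4.5 and their assembly in §5. Section 6 concerns the uncompleted theory and is not needed for the theorem.

## 2 Preliminaries and conventions

### 2.1 On sites

Sheaves on a spectral space are the same as sheaves on its poset of quasi-compact opens, with finite covers. A sober space is determined by its topos.

A finite family $\{U_i\to U\}$ in a category is a *canonical covering* if, after any base change, morphisms out of $U$ are the same as compatible families of morphisms out of the $U_i$. If such a family factors through a monomorphism $V\to U$, then the maps $U_i\to V$ glue to a section, so $V\to U$ is an isomorphism.

### 2.2 Non-Archimedean geometry

I recall the definition of adic spaces in [Mac20, §2.2], which follows [FK18, §II.2]. As in the latter, formal schemes are adic of finite ideal type.

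A qcqs adic space $X$ is presented by a qcqs formal scheme, with an ideal of definition $J$ of finite type, marked with a collection of Cartier divisors. Call a finite product of the ideals of these divisors a *marking ideal*. Marking ideals are open; this is implicit in [Mac20], where $|\mathcal O_X|$ must be Tate in order to have a spectrum.

A blow-up is *admissible* if its centre is a finite type ideal containing a marking ideal. Successive admissible blow-ups form the cofiltered system of *models* $Y$. By definition,
$$X=\lim_Y Y,\qquad \mathcal O^+_{X,p}=\operatorname*{colim}_Y\mathcal O_{Y,j(p)}, \tag{1}$$
where $j:X\to Y$ is the projection. The sheaf $\mathcal O_X\supseteq\mathcal O_X^+$ is obtained by inverting the local equations of the marking. If the marking is empty, $X$ is the formal scheme itself. General adic spaces are glued from qcqs ones.

I write $J$ also for the ideal it generates on a model or on $X$. Each $(Y,\mathcal O_Y/J^m)$, for $m\ge1$, is a scheme. The rings and homomorphisms in (1) are local.

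A cofiltered limit of spectral spaces along quasi-compact maps is spectral, with quasi-compact projections [Sta, tag 0A2Z]. So $X$ is spectral, and the sets $j^{-1}V$, with $V$ affine open in a model, are a basis of quasi-compact opens.

## 3 Semirings

### 3.1 Tate semirings

**3.1 Definitions.** A *semiring* $\alpha$ has an idempotent commutative monoid law $\vee$, with identity $-\infty$, and a commutative monoid law $+$, with identity $0$, which distributes over finite joins. Write $a\le b$ for $a\vee b=b$, and put $\alpha^\circ=\alpha_{\le0}$. A *bound* is an element of $\alpha^\circ$ that is invertible in $\alpha$.

A *Tate semiring* is a semiring with a set of *open* elements, closed upwards and under addition, such that for every $a$ there is an open bound $T$ with $a+T\le0$. A homomorphism $\varphi$ is *continuous* if every open element of the target lies above $\varphi(E)$ for some open $E$.

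Invertible elements are open, since $-u+T\le0$ gives $T\le u$. The open elements are directed downwards: translate two of them into $\alpha^\circ$ by bounds, and add.

These are the Tate semirings of [Mac20] in which the sets $\alpha_{\le E}$, with $E$ open, form a neighbourhood basis of $-\infty$. The restriction to such topologies simplifies notation; see the remark after 4.2.

**3.2 Example.** Let $X$ be qcqs and $U\subseteq X$ a quasi-compact open. Put
$$\alpha(U):=\Gamma(U;|\mathcal O_X|),\qquad |f|:=f\mathcal O_X^+ .$$
Declare $a\in\alpha(U)$ open if $a\ge mJ$ for some $m\ge1$; here $mJ$ is the ideal $J^m$. Marking ideals are open bounds, and by quasi-compactness one of them clears the denominators of any given $a$. Hence $\alpha(U)$ is Tate.

### 3.2 Completion

For $E$ open, the map $a\mapsto a\vee E$ exhibits $\alpha_{\ge E}$ as a discrete quotient of $(\alpha,\vee)$. The *pro-discrete completion* is
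$$\widehat\alpha:=\lim_{E\text{ open}}\alpha_{\ge E}.$$
Its elements are the families $(a_E)$ with $a_F\vee E=a_E$ for $F\le E$. We call $\alpha$ *complete* if $\alpha\to\widehat\alpha$ is bijective.

**3.3 Lemma.** *The completion is a complete Tate semiring with the same open elements as $\alpha$. Continuous homomorphisms from $\alpha$ to complete semirings extend uniquely to $\widehat\alpha$. A homomorphism that restricts to a bijection between open elements induces an isomorphism of completions.*

*Proof.* Take joins termwise. Set $(a+b)_E=(a_F+b_F)\vee E$, where $F\le0$ is open and $F+(a_0\vee b_0)\le E$. By distributivity this does not depend on $F$, and at each level the semiring laws follow from those of $\alpha$.

The open elements of $\alpha$ inject into $\widehat\alpha$, and $a\vee E=a_E$ there. Thus $\widehat\alpha_{\ge E}=\alpha_{\ge E}$ and $a\le a_0$, so $\widehat\alpha$ is complete and Tate. The extension of $\varphi$ is given by $\widehat\varphi(a)_{E'}=\varphi(a_E)\vee E'$, for any $E$ with $\varphi(E)\le E'$; this formula is forced. The last claim holds because the construction involves only open elements. ∎

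## 4 Localisation

### 4.1 Bounded localisation

**4.1 Definition.** Let $S\in\alpha^\circ$ and let $T$ be a bound. The *bounded localisation* $\alpha\{T-S\}$ is the universal complete Tate semiring under $\alpha$ in which $S$ is invertible and $T\le S$. If $T=0$, it is called *cellular* and written $\alpha\{-S\}$.

To construct it, impose the two conditions algebraically, declare open everything above the image of an open element, and complete. By the universal property, it depends only on $\widehat\alpha$, it commutes with base change, and $\widehat\alpha\to\alpha\{T-S\}$ is an epimorphism of complete semirings.

### 4.2 Cellular localisation

A cellular localisation imposes the single relation $S=0$. Write
$$a\sim_Sb\quad\Longleftrightarrow\quad a+nS\le b\ \text{ and }\ b+nS\le a\ \text{ for }n\gg0 .$$
This is a congruence with $S\sim_S0$, and every homomorphism sending $S$ to $0$ factors through it. Therefore $\alpha\{-S\}$ is the completion of $\alpha/{\sim_S}$:
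$$\alpha\{-S\}=\lim_{E\text{ open}}\ \alpha_{\ge E}/{\sim_S}. \tag{2}$$
Localising at both $S$ and $S'$ is the same as localising at $S+S'$.

**4.2 Proposition** (Cellular cover formula). *Let $\beta$ be a complete Tate semiring, and suppose $S_1\vee\dots\vee S_r=0$ in $\beta$. Then*
$$\beta\to\prod_i\beta\{-S_i\}\rightrightarrows\prod_{i,l}\beta\{-(S_i+S_l)\}$$
*is an equaliser of complete Tate semirings, and remains so after any base change.*

*Proof.* Each term in the expansion of $rn(S_1\vee\dots\vee S_r)$ contains some $S_i$ at least $n$ times. So $\bigvee_inS_i=0$, and
$$a=\bigvee_i(a+nS_i)\qquad\text{for all }a\in\beta,\ n\ge1. \tag{3}$$
In particular, if $a\sim_{S_i}b$ for all $i$, then $a=b$.

Fix an open $E$, and let $a_i\ge E$ satisfy $a_i\sim_{S_i+S_l}a_l$. Choose $n$ with $a_i+nS_i+nS_l\le a_l$ for all $i,l$, and put $a=\bigvee_i(a_i+nS_i)$. Then $a\ge E$ by (3). Also $a+nS_l\le a_l$ and $a_l+nS_l\le a$, so $a\sim_{S_l}a_l$.

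The diagram is thus an equaliser of sets at each level $E$ of (2), and hence in the limit. By injectivity, $a\le E$ holds in $\beta$ as soon as it holds in every $\beta\{-S_i\}$. So a homomorphism into $\beta$ is continuous if its composites into the $\beta\{-S_i\}$ are. Finally, the hypothesis is preserved by base change. ∎

*Remark.* At level $E$ we used only joins and the action of $\beta^\circ$. The argument therefore applies to any $\beta^\circ$-module, such as the quotient of a general topological semiring by an open ideal.

### 4.3 Localisation on an adic space

Let $X$ be a qcqs adic space and $U\subseteq X$ a quasi-compact open. For $S\in\alpha(U)^\circ$, put
$$D(S):=\{p\in U\mid S_p=\mathcal O^+_{X,p}\}.$$
As the stalks are local rings,
$$D(S\vee S')=D(S)\cup D(S'),\qquad D(S+S')=D(S)\cap D(S'),\qquad D(J)=\emptyset .$$
If $f$ is a function on an affine open $V$ of a model, with non-vanishing locus $V_f$, then $D(|f|)=j^{-1}V_f$. By (1), $U$ is covered by finitely many sets $j^{-1}V$ on which $S$ is generated by finitely many such functions. So $D(S)$ is open and quasi-compact.

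**4.3 Lemma** (Nullstellensatz). *Let $S\in\alpha(U)^\circ$ and $a,b\in\alpha(U)$, with $b$ open. If $a\le b$ on $D(S)$, then $a+nS\le b$ on $U$ for $n\gg0$.*

*Proof.* After adding a bound to $a$ and $b$, we may assume that $a\le0$ and $mJ\le b\le0$. An inclusion between stalks of finite type submodules spreads to a neighbourhood, and $U$ is quasi-compact. It is therefore enough to show that for $p\in U$, $f\in S_p$ and $g\in a_p$, some $f^ng$ lies in $b_p$.

Suppose not. Then $R=\mathcal O^+_{X,p}$ has a prime $\mathfrak q$ that contains $(b_p:g)$ but not $f$. In particular $\mathfrak q\supseteq J^m$. Modulo $J^m$ the models are schemes, so the contractions of $\mathfrak q$ to the rings $\mathcal O_{Y,j(p)}$ are a compatible family of generisations of the points $j(p)$. By (1), they define a generisation $q\in U$ of $p$, with
$$\mathcal O^+_{X,q}/J^m=(R/J^m)_{\mathfrak q}.$$
In this ring $f$ is a unit, and $g$ is not in the ideal generated by $b_p$. So $q\in D(S)$ and $a_q\not\subseteq b_q$, a contradiction. ∎

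**4.4 Lemma** (Extension). *Every open $a\in\alpha(U)^\circ$ extends to an open element of $\alpha(X)^\circ$ with the same locus $D(a)$. In particular, taking $a=0$, we have $U=D(S)$ for some open $S\in\alpha(X)^\circ$.*

*Proof.* Say $a\ge mJ$. By (1) and quasi-compactness, there is a quasi-compact open $W$ in some model $Y$ such that $U=j^{-1}W$ and, locally on $W$, the ideal $a$ is generated by finitely many functions from $Y$.

Let $V=\operatorname{Spf}R$ be an affine open of $Y$. Write $W\cap V$ as a finite union of sets $V_{f_i}$ over which $a$ has such generators. Modulo $J^m$, a function on $V_{f_i}$ is an element of $R$ divided by a power of $f_i$. Hence $a$ agrees on $D(|f_i|)$ with an ideal $a_i\in\alpha(j^{-1}V)$ generated by $J^m$ and finitely many elements of $R$.

By lemma 4.3, there is an $n\ge1$ with $a_i+n|f_i|\le a$ on $j^{-1}(W\cap V)$ for all $i$. On $j^{-1}V$, put
$$a'=mJ\vee\bigvee_i(a_i+n|f_i|).$$
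Then $a'\le a$ on $j^{-1}(W\cap V)$, and $a'\ge a_i=a$ on each $D(|f_i|)$. So $a$ and $a'$ glue to a section over $j^{-1}(W\cup V)$. Its locus $D$ is still $D(a)$, because $D(a')\subseteq\bigcup_iD(|f_i|)\subseteq U$.

The glued section again lies between $mJ$ and $0$, and is generated locally on $W\cup V$ by functions from $Y$. Repeat for each member of a finite affine cover of $Y$. ∎

**4.5 Lemma.** *If $S\in\alpha(U)^\circ$ lies above a bound $T$, then $S$ is invertible.*

*Proof.* Choose a marking ideal $Z$ with $Z-T\le0$, so that $Z\le S$. Near a given point, $S$ is generated by a finite type ideal $I\ge Z$ on an affine open of a model $Y$. Lemma 4.4, applied to $Y$ with the empty marking, extends $I$ to $Y$. Then $I\vee Z$ is an admissible centre, so it becomes locally principal on a further model, and hence on $X$.

Thus $S$ is locally principal. A local generator $f$ divides a local equation of $Z$, so it is a unit of $\mathcal O_X$. The modules $|f^{-1}|$ glue to an inverse of $S$. ∎

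## 5 Skeleta

### 5.1 Spectrum of a semiring

**5.1 Definitions.** *Affine skeleta* form the category opposite to complete Tate semirings. For any Tate semiring $\alpha$, the object dual to $\widehat\alpha$ is written $\operatorname{Spec}\alpha$. An *open immersion* is dual to a finite composite of bounded localisations. A *covering* is a finite canonical covering by open immersions.

The open immersions into $\operatorname{Spec}\alpha$, up to isomorphism, form a poset with coverings. The *space* $\operatorname{Spec}\alpha$ is the sober space with the same topos as this site. Its *structure sheaf* is $\operatorname{Spec}\beta\mapsto\widehat\beta$. A *skeleton* is a space with a sheaf of topological semirings that is locally of this form.

These are the definitions of [Mac20, §7.1], read in complete semirings.

### 5.2 Universal skeleton of an adic space

Write $\widehat\alpha(U)$ for the completion of $\alpha(U)$. On a qcqs space, $U\mapsto\widehat\alpha(U)$ is the limit of the sheaves $|\mathcal O_X|_{\ge mJ}$, and so is a sheaf on the quasi-compact opens. It does not depend on $J$, and therefore glues to a sheaf $|\mathcal O_X|^\wedge$ on any adic space.

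**5.2 Theorem.** *For a qcqs adic space $X$, there is a natural homeomorphism $X\cong\operatorname{Spec}\alpha(X)$ identifying the structure sheaf with $|\mathcal O_X|^\wedge$. For any adic space $X$, the pair $(X,|\mathcal O_X|^\wedge)$ is a skeleton.*

*Proof.* The second claim is local, so it follows from the first. Let $X$ be qcqs, and let $U$ range over its quasi-compact opens.

*Restrictions are localisations.* Let $S\in\alpha(U)^\circ$, and consider the restriction $\alpha(U)/{\sim_S}\to\alpha(D(S))$. On open elements it is injective by lemma 4.3. It is also surjective on open elements: add a marking ideal, extend by lemma 4.4, and subtract the marking ideal. By lemma 3.3,
$$\alpha(U)\{-S\}\cong\widehat\alpha(D(S)). \tag{4}$$

*Localisations are restrictions.* Let $S\in\widehat\alpha(U)^\circ$ and let $T$ be a bound. The elements $\pm T$ and $S\vee T$ are open, so they belong to $\alpha(U)$, and $S\vee T$ is invertible by lemma 4.5. Put $S'=S-(S\vee T)\le0$. In any complete semiring under $\widehat\alpha(U)$,
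$$S\text{ is invertible and }T\le S\quad\Longleftrightarrow\quad S'=0\quad\Longleftrightarrow\quad S'\vee J=0. \tag{5}$$
Indeed, the first two conditions both say that $S=S\vee T$. The third gives $0=m(S'\vee J)\le S'\vee mJ\le0$ for every $m\geq1$, hence $S'=0$ by continuity and completeness. Now $S'\vee J$ is open, so it belongs to $\alpha(U)$, and (4) yields
$$\widehat\alpha(U)\{T-S\}\cong\widehat\alpha\big(D(S'\vee J)\big).$$

*The posets agree.* Every $U$ has the form $D(S)$ with $S\in\alpha(X)^\circ$ open, by lemma 4.4. The two steps above therefore show that $U\mapsto\operatorname{Spec}\alpha(U)$ is a monotone surjection onto the open immersions into $\operatorname{Spec}\alpha(X)$.

Suppose that $\operatorname{Spec}\alpha(U')$ factors through $\operatorname{Spec}\alpha(D(S))$, with $S$ open. Then $S=0$ in $\widehat\alpha(U')$. Both sides are open, so $S=0$ in $\alpha(U')$, which means $U'\subseteq D(S)$. Our surjection is thus an isomorphism of posets.

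*The coverings agree.* Let $U_1,\dots,U_r\subseteq U$, and write $U_i=D(S_i)$ with $S_i\in\alpha(U)^\circ$. If the $U_i$ cover $U$, then $\bigvee_iS_i=0$, and their spectra form a covering by (4) and proposition 4.2. Conversely, suppose that their spectra form a covering. It factors through the monomorphism $\operatorname{Spec}\alpha(\bigcup_iU_i)\to\operatorname{Spec}\alpha(U)$, which is then an isomorphism by §2.1. Hence $\bigcup_iU_i=U$.

The two sites are isomorphic, so the spaces are homeomorphic, and the structure sheaf takes the value $\widehat\alpha(U)$ on $U$.

The homeomorphism is characterised by matching $D(S)$ with $\operatorname{Spec}\alpha(X)\{-S\}$. It is natural because a morphism $\phi$ of adic spaces satisfies $\phi^{-1}D(S)=D(\phi^*S)$, and localisation commutes with base change. ∎

The proof shows that every open immersion into $\operatorname{Spec}\alpha(X)$ is cellular. In the language of [Mac20], the universal skeleton is a *spine*.

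## 6 Examples & applications

This section records what holds, and what fails, without completion.

### 6.1 Prime spectrum

Let $\mathbb B=\{-\infty,0\}$, with both elements open. The *prime spectrum* of $\alpha(X)^\circ$ [Mac20, §6.3] is the set of continuous homomorphisms $\chi:\alpha(X)^\circ\to\mathbb B$, with topology generated by the sets $\{\chi\mid\chi(S)=0\}$.

**6.1 Corollary.** *A qcqs adic space $X$ is homeomorphic to the prime spectrum of the uncompleted semiring $\alpha(X)^\circ$.*

*Proof.* By lemma 4.4, $D$ maps $\alpha(X)^\circ$ onto the lattice of quasi-compact opens. Continuity of $\chi$ means that $\chi(J)=-\infty$. If $D(S)\subseteq D(S')$, then $nS\le S'\vee J$ by lemma 4.3, so $\chi(S)\le\chi(S')$. The continuous $\chi$ are therefore exactly the bounded lattice homomorphisms from that lattice to $\mathbb B$. By Stone duality, the space of these is $X$. ∎

### 6.2 Schemes

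**6.2 Corollary.** *If the models of $X$ are schemes, theorem 5.2 holds with the uncompleted definitions of* [Mac20].

*Proof.* Here we may take $J=-\infty$, so $\alpha(U)$ and its localisations are discrete and completion does nothing. It remains to check proposition 4.2 for an arbitrary topological semiring $\beta$ and its uncompleted quotients $\beta/{\sim_{S_i}}$. The proof given, with $E=-\infty$, provides an equaliser of semirings. By (3), an element lies in an open ideal of $\beta$ once it lies in the image of that ideal in each $\beta/{\sim_{S_i}}$. So the equaliser is also topological. ∎

### 6.3 Bidisc

**6.3 Proposition.** *Let $X$ be $\operatorname{Spf}\mathbb C[x,y][[t]]$ or its generic fibre, the closed bidisc over $\mathbb C((t))$. If neither $|\mathcal O_X|$ nor the localisations are completed, then $(X,|\mathcal O_X|)$ is not a skeleton.*

*Proof.* We use Osgood's example [Osg16]: a non-zero $g\in\mathbb C[[x,y,t]]$ remains non-zero under the substitution $y=xse^s$, $t=xs$. Indeed, if $g_d$ is its homogeneous part of degree $d$, the coefficient of $x^d$ after substitution is $g_d(1,se^s,s)$, and $s$ and $se^s$ are algebraically independent. The substitution parametrises the zero locus of
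$$h=y-te^{t/x}\in\mathbb C[x^{\pm1},y][[t]].$$

Suppose that a neighbourhood $V$ of the origin is an affine skeleton, necessarily the spectrum of $\alpha(V)$. By lemma 4.5 and the first equivalence in (5), all bounded localisations of $\alpha(V)$ are cellular. Being uncompleted, they are surjective. So every germ of $|\mathcal O_X|$ at a point of $V$ extends to a section $a\in\alpha(V)$.

In the formal case, extend the germ of $|h|$ at the generic point $p$ of the $x$-axis. Some generator $g$ of $a$ near the origin is non-zero. It lies in $\mathbb C[[x,y,t]]$ and is divisible by $h$ at $p$. Hence $g(x,te^{t/x},t)=0$, contradicting Osgood's example.

In the rigid case, $V$ contains a smaller bidisc about the origin. Restricting to it and rescaling, we find that every germ on $X$ extends to $X$. Extend the germ of $|h|$ at the point $p=(1,te^t)$. Coherent sheaves on an affinoid are generated by global sections [Kie67], so the ideal $a\mathcal O_X$ contains a non-zero $g\in\mathbb C[x,y][[t]]$. The analytic function $g(x,te^{t/x},t)$ on the unit circle vanishes near $x=1$, and hence identically. This is the same contradiction. ∎

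Passing to Hausdorff quotients would not help, since the localisations would still be surjective. By contrast, lemma 4.4 extends every truncation $|h|\vee m|t|$, and $|h|$ is the limit of these.
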